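\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the pairing of roots and critical points]{A short proof of the Wasserstein bound for critical points and roots of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of O'Rourke and Williams: for a polynomial of degree $n$ with independent, identically distributed roots of sufficiently regular law, the empirical measures of the roots and of the critical points are at Wasserstein distance $O(1/n)$, up to a power of $\log n$ and the size of the largest root. The proof consists of a deterministic inequality, obtained from Rouch\'e's theorem on disjoint disks, and one moment estimate. It also lowers the power of the logarithm from $9$ to any number greater than $2$.
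\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent and identically distributed (iid) complex random variables with law $\mu$. The subject of this note is the distance between the roots and the critical points of
\begin{equation}\label{eq:pn}
p_n(z):=\prod_{j=1}^n(z-X_j).
\end{equation}
By the Gauss--Lucas theorem (see \cite{M}), the critical points lie in the convex hull of the roots. For random roots much more is true. Pemantle and Rivin \cite{PR} showed that the empirical measure of the critical points converges in probability to $\mu$ when $\mu$ has finite $1$-energy, and Kabluchko \cite{K} removed this hypothesis. At the level of a single root, Hanin \cite{H} found a critical point at distance of order $1/n$, and Kabluchko and Seidel \cite{KS} and O'Rourke and Williams \cite{OW} determined its fluctuations.

O'Rourke and Williams also proved that all the roots and critical points can be paired at once. By \cite[Theorem 2.3]{OW}, under the hypotheses recalled in Section \ref{sec:results}, the empirical measures $\mu_n$ and $\mu_n'$ of the roots and critical points satisfy
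\begin{equation}\label{eq:OW}
W_1(\mu_n,\mu_n')\le\frac{C\eta_n(\log n)^9}{n},\qquad \eta_n:=\max_{1\le j\le n}|X_j|,
\end{equation}
with probability $1-o(1)$. Their argument groups the roots into clusters and surrounds the clusters by disjoint random Jordan curves. It then counts the critical points inside each curve using the theorems of Rouch\'e and Walsh, which requires estimates that hold for all clusters simultaneously. Later work has treated the largest roots \cite{OW2} and higher derivatives (see \cite{J,Z} and the references there), but we know of no other proof of \eqref{eq:OW}.

We show that the clusters can be ignored. The bound \eqref{eq:OW} leaves room to transport a polylogarithmic number of roots across the whole configuration, and on average all but $O((\log n)^2)$ roots have a small disk of their own that contains a critical point. A single number attached to each root detects whether this happens and bounds the cost of transporting that root in either case. By linearity of expectation, it is then enough to estimate this number for one root.

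Several ingredients come from earlier work. Rouch\'e's theorem is applied near a single root in \cite{PR,H,OW}, and our Lemma \ref{lem:disk} is a variant of \cite[Theorem 3.1]{OW}. Pairing the isolated roots and discarding the others is the strategy by which Pemantle and Rivin \cite{PR} prove their qualitative result. Hanin \cite{H} already controls the error in Rouch\'e's theorem through a sum of inverse squared distances. The symmetrization in Lemma \ref{lem:sym} is the standard route to moment inequalities of Marcinkiewicz--Zygmund and von Bahr--Esseen type (cf.\ \cite{BE}). What is new here is the deterministic inequality of Theorem \ref{thm:det} and the way it is averaged. The proofs use none of the results of these papers.

\subsection{Notation}
We write $B(z,r)$ for the open disk with center $z$ and radius $r$, $|I|$ for the cardinality of a finite set $I$, and $\|Y\|_q:=(\E|Y|^q)^{1/q}$. Logarithms are natural, and asymptotic notation refers to $n\to\infty$ with $\mu$ fixed.

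\section{Main Results}\label{sec:results}

\subsection{Wasserstein distance}
Let $w_1,\ldots,w_{n-1}$ be the critical points of $p_n$, listed with multiplicity, and put
\[
\mu_n:=\frac1n\sum_{j=1}^n\delta_{X_j},\qquad
\mu_n':=\frac1{n-1}\sum_{j=1}^{n-1}\delta_{w_j},\qquad
D_n:=\max_{i,j}|X_i-X_j|\le2\eta_n.
\]
The Wasserstein distance $W_1(\mu_n,\mu_n')$ is the infimum of $\int|x-y|\,d\pi(x,y)$ over all couplings $\pi$ of $\mu_n$ and $\mu_n'$. When $\mu$ has a bounded density, the integral defining its Cauchy--Stieltjes transform
\[
m_\mu(z):=\int_\C\frac{d\mu(x)}{z-x}
\]
converges absolutely for every $z\in\C$. We impose one of the following two conditions, both taken from \cite{OW}.

\begin{assumption}\label{as:small}
There is a constant $C_1$ such that $\P(|m_\mu(X_1)|<\eps)\le C_1\eps^2$ for all $\eps>0$.
\end{assumption}

\begin{assumption}\label{as:radial}
We have $\E|X_1|^2<\infty$, and $\mu$ has a continuous density that is radially symmetric about a point $z_0$ and positive at $z_0$.
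\end{assumption}

In \cite{OW}, Assumption \ref{as:small} has a second part, namely that $\P(\eta_n\ge n^{C_2})=o(1)$ for some constant $C_2$. We do not need it.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n$ be iid with a law $\mu$ that has a bounded density and satisfies Assumption \ref{as:small} or Assumption \ref{as:radial}. There is a constant $C$, depending only on $\mu$, such that for all $n\ge3$,
\begin{equation}\label{eq:mean}
\E\left[\frac{W_1(\mu_n,\mu_n')}{D_n}\right]\le\frac{C(\log n)^2}{n}.
\end{equation}
Consequently, for every $t>0$, with probability at least $1-1/t$,
\begin{equation}\label{eq:tail}
W_1(\mu_n,\mu_n')\le\frac{2Ct\,\eta_n(\log n)^2}{n}.
\end{equation}
\end{theorem}

Taking $t=(\log n)^7$ gives \eqref{eq:OW}, and so \cite[Theorem 2.3]{OW} in full. Any other choice with $t\to\infty$ also gives probability $1-o(1)$. For example, \cite[Corollary 2.4]{OW} has the factor $(\log n)^{10}$ in the following statement.

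\begin{corollary}
In the setting of Theorem \ref{thm:main}, suppose that $\P(|X_1|>s)\le Ae^{-cs}$ for some $A,c>0$ and all $s>0$. If $t_n\to\infty$, then $W_1(\mu_n,\mu_n')\le t_n(\log n)^3/n$ with probability $1-o(1)$.
\end{corollary}

\begin{proof}
We have $\P(\eta_n>2c^{-1}\log n)\le A/n$. Apply \eqref{eq:tail} with $t=ct_n/(4C)$.
\end{proof}

\subsection{A deterministic inequality}
Suppose only that $X_1,\ldots,X_n$ are distinct complex numbers, and define
\begin{equation}\label{eq:theta}
S_i:=\sum_{j\ne i}\frac1{X_i-X_j},\quad
T_i:=\Bigg(\sum_{j\ne i}\frac1{|X_i-X_j|^2}\Bigg)^{1/2},\quad
\theta_i:=\min\left\{1,\frac{4T_i}{|S_i|}\right\},
\end{equation}
with $\theta_i:=1$ if $S_i=0$.

\begin{theorem}\label{thm:det}
For any $n\ge2$ distinct points $X_1,\ldots,X_n\in\C$,
\[
W_1(\mu_n,\mu_n')\le\frac{D_n}{n}\sum_{i=1}^n\theta_i^2.
\]
\end{theorem}

For iid roots one expects $S_i\approx nm_\mu(X_i)$, while $T_i^2$ is typically at most of order $n\log n$. This accounts for one logarithm in \eqref{eq:mean}. The other arises because Assumption \ref{as:small} just fails to make $|m_\mu(X_i)|^{-2}$ integrable.

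\subsection{Overview and outline}
Section \ref{sec:det} proves Theorem \ref{thm:det}. Section \ref{sec:prob} deduces Theorem \ref{thm:main} by estimating $\E\theta_1^2$, and ends with a remark showing that the rate $1/n$ cannot be improved. The fluctuation theorems and local laws of \cite{OW} are not considered here.

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

We first locate a critical point near each root with $\theta_i<1$.

\begin{lemma}\label{lem:disk}
Suppose that $\theta_i<1$, and let $r_i:=2/|S_i|$. Then
\begin{enumerate}[(i)]
\item\label{it:sep} $r_i<\frac12|X_i-X_j|$ for all $j\ne i$;
\item\label{it:size} $r_i\le D_n\theta_i^2$;
\item\label{it:crit} the disk $B(X_i,r_i)$ contains a critical point of $p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_iT_i=\theta_i/2<1/2$ and $T_i\ge1/|X_i-X_j|$, which gives \eqref{it:sep}. Since $|X_i-X_j|\le D_n$ for all $j$, we have $|S_i|\le D_nT_i^2$. Hence $r_i\le2D_nT_i^2/|S_i|^2=D_n\theta_i^2/8$, which gives \eqref{it:size}.

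For \eqref{it:crit}, write
\[
g(z):=\frac{p_n'(z)}{\prod_{j\ne i}(z-X_j)}=1+\sum_{j\ne i}\frac{z-X_i}{z-X_j},
\qquad \ell(z):=1+(z-X_i)S_i.
\]
On the closed disk $|z-X_i|\le r_i$, part \eqref{it:sep} shows that $|z-X_j|\ge\frac12|X_i-X_j|$ for $j\ne i$. So $g$ is holomorphic there, and
\begin{equation}\label{eq:rouche}
|g(z)-\ell(z)|=\Bigg|\sum_{j\ne i}\frac{(z-X_i)^2}{(z-X_j)(X_i-X_j)}\Bigg|\le2r_i^2T_i^2<\frac12.
\end{equation}
On the boundary circle, $|\ell(z)|\ge r_i|S_i|-1=1$. The zero $X_i-1/S_i$ of $\ell$ lies in $B(X_i,r_i)$, so by Rouch\'e's theorem $g$, and hence $p_n'$, has a zero in this disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $I:=\{i:\theta_i<1\}$, and for each $i\in I$ choose a critical point $v_i\in B(X_i,r_i)$. These disks are pairwise disjoint by Lemma \ref{lem:disk}\eqref{it:sep}, so the $v_i$ are distinct. Each of them has $\mu_n'$-mass at least $1/(n-1)>1/n$. We may therefore begin a coupling of $\mu_n$ and $\mu_n'$ by placing mass $1/n$ on each pair $(X_i,v_i)$ with $i\in I$.

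What is left of each measure has mass $(n-|I|)/n$, and we couple these remainders in any way. By the Gauss--Lucas theorem, both are supported in the convex hull of the roots, which has diameter $D_n$. Using Lemma \ref{lem:disk}\eqref{it:size} for $i\in I$ and $\theta_i=1$ for $i\notin I$, we obtain
\[
W_1(\mu_n,\mu_n')\le\frac1n\sum_{i\in I}r_i+\frac{n-|I|}{n}D_n\le\frac{D_n}{n}\sum_{i=1}^n\theta_i^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:prob}

Throughout this section, $f$ denotes the bounded density of $\mu$.

\subsection{Two lemmas}
The first lemma reduces the theorem to the case of Assumption \ref{as:small}. This reduction is also made in \cite[Lemma 5.1]{OW}.

\begin{lemma}\label{lem:radial}
If $\mu$ has a bounded density and satisfies Assumption \ref{as:radial}, then it satisfies Assumption \ref{as:small}.
\end{lemma}

\begin{proof}
Translate so that $z_0=0$, and let $z\neq0$. By the geometric series, the mean of $1/(z-x)$ over the circle $|x|=r$ is $1/z$ if $r<|z|$ and $0$ if $r>|z|$. Hence $m_\mu(z)=\mu(B(0,|z|))/z$. As $f$ is continuous and $f(0)>0$, there is $c>0$ with $\mu(B(0,r))\ge c\min\{r^2,1\}$ for all $r>0$. Thus $|m_\mu(z)|\ge c\min\{|z|,1/|z|\}$, and
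\begin{align*}
\P(|m_\mu(X_1)|<\eps)&\le\P(|X_1|<\eps/c)+\P(|X_1|>c/\eps)\\
&\le c^{-2}\left(\pi\|f\|_\infty+\E|X_1|^2\right)\eps^2.\qedhere
\end{align*}
\end{proof}

The second lemma will bound the fluctuations of $S_1$ in terms of $T_1$.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $1\le q\le2$, and let $(Y_j)$ be a finite family of independent complex random variables with $\|Y_j\|_q<\infty$. Then
\[
\Big\|\sum_j(Y_j-\E Y_j)\Big\|_q\le2\,\Big\|\Big(\sum_j|Y_j|^2\Big)^{1/2}\Big\|_q.
\]
\end{lemma}

\begin{proof}
Let $(Y_j')$ be an independent copy of $(Y_j)$, and let $(\sigma_j)$ be iid uniform signs independent of both. By Jensen's inequality, the symmetry of $Y_j-Y_j'$, and the triangle inequality, the left side is at most
\[
\Big\|\sum_j(Y_j-Y_j')\Big\|_q=\Big\|\sum_j\sigma_j(Y_j-Y_j')\Big\|_q\le2\,\Big\|\sum_j\sigma_jY_j\Big\|_q.
\]
Given $(Y_j)$, the last sum has second absolute moment $\sum_j|Y_j|^2$. Since $q\le2$, its conditional $q$th absolute moment is at most $(\sum_j|Y_j|^2)^{q/2}$.
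\end{proof}

\subsection{Bounding the Wasserstein distance}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:radial}, we may suppose that Assumption \ref{as:small} holds. Almost surely the roots are distinct and $m_\mu(X_1)\ne0$. Since the $\theta_i$ all have the same law, Theorem \ref{thm:det} gives
\begin{equation}\label{eq:reduce}
\E\left[W_1(\mu_n,\mu_n')/D_n\right]\le\E\theta_1^2.
\end{equation}

Let $K:=\max\{1,C_1,\pi\|f\|_\infty\}$ and $1\le q<2$. If $Z$ is either $1/|m_\mu(X_1)|$, or $1/|x-X_2|$ for a fixed $x\in\C$, then $\P(Z>s)\le K/s^2$ for all $s>0$. In both cases, therefore,
\begin{equation}\label{eq:weak}
\E Z^q\le\int_0^\infty qs^{q-1}\min\{1,K/s^2\}\,ds=\frac{2K^{q/2}}{2-q}\le\frac{2K}{2-q}.
\end{equation}

Now condition on $X_1=x$, where $m:=m_\mu(x)\ne0$; in this paragraph all norms and expectations are conditional. The variables $Y_j:=1/(x-X_j)$, $2\le j\le n$, are iid with mean $m$, and $S_1=\sum_jY_j$ and $T_1^2=\sum_j|Y_j|^2$. From $\theta_1|S_1|\le4T_1$ and $\theta_1\le1$ we get
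\[
(n-1)|m|\,\theta_1\le4T_1+|S_1-(n-1)m|,
\]
so Lemma \ref{lem:sym} yields $(n-1)|m|\,\|\theta_1\|_q\le6\|T_1\|_q$. Moreover, $T_1^q\le\sum_j|Y_j|^q$ because $q\le2$. By \eqref{eq:weak},
\[
\E\left[\theta_1^q\mid X_1=x\right]\le\frac{6^q}{(n-1)^q|m_\mu(x)|^q}\cdot\frac{2K(n-1)}{2-q}.
\]

We average over $x$, apply \eqref{eq:weak} once more, and use $\theta_1^2\le\theta_1^q$ to find
\[
\E\theta_1^2\le\frac{144K^2}{(2-q)^2}\cdot\frac{(n-1)^{2-q}}{n-1}.
\]
Choose $q:=2-1/\log n$, which lies in $(1,2)$ for $n\ge3$. Then $(n-1)^{2-q}\le e$ and $n-1\ge2n/3$, so
\begin{equation}\label{eq:thetabound}
\E\theta_1^2\le\frac{600K^2(\log n)^2}{n}.
\end{equation}
Together with \eqref{eq:reduce}, this proves \eqref{eq:mean} with $C=600K^2$. Markov's inequality and $D_n\le2\eta_n$ then give \eqref{eq:tail}.
\end{proof}

\begin{remark}[A lower bound]
If $\theta_i<1$ and $|z-X_i|\le1/(2|S_i|)$, then $|\ell(z)|\ge1/2$, so \eqref{eq:rouche} shows that $z$ is not a critical point. Fix $t>0$ and let $J:=\{i:\theta_i<1,\ |S_i|\le tn\}$. Every coupling moves the mass at $X_i$, $i\in J$, a distance of at least $1/(2tn)$. By \eqref{eq:weak} with $q=1$ we have $\E|S_1|\le2Kn$, so $\P(1\notin J)\le\E\theta_1^2+2K/t$. Markov's inequality applied to $n-|J|$, together with \eqref{eq:thetabound}, now gives
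\[
\P\left(W_1(\mu_n,\mu_n')<\frac1{4tn}\right)\le\P(|J|<n/2)\le\frac{4K}{t}+o(1).
\]
Thus, for compactly supported $\mu$, Theorem \ref{thm:main} is sharp up to the factor $(\log n)^2$.
\end{remark}

\end{document}
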